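\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\setenumerate[0]{label=(\alph*)}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\fil}{Fil}
\DeclareMathOperator{\gr}{Gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\GZip}{G\text{-}\mathtt{Zip}^{\mu}}
\newcommand{\ha}{\mathrm{Ha}}
\newcommand{\hald}{\mathrm{Ha}^{\mathrm{ld}}}
\newcommand{\hw}{\mathrm{HW}}
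\newcommand{\clp}{\mathsf{clp}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\std}{\mathrm{Std}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\fp}{\mathbf{F}_p}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Vscr}{\mathscr{V}}
\newcommand{\Cscr}{\mathscr{C}}
\newcommand{\fkg}{\mathfrak{g}}

\title[Ogus' Principle: classification and transversality]{Ogus' Principle for Zip period maps: classification, transversality and the Hodge-type conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldring and Reppen formulated an Ogus Principle for triples $(G,\mu,r)$: on the stack of $G$-Zips, the Hasse invariant should vanish to an order given by the position of the conjugate line in the Hodge filtration. They proved it in five cases and conjectured it for Shimura varieties of Hodge type. We classify all triples which satisfy the principle, in every characteristic $p>0$, and prove the conjecture. We show that a corrected principle, in which the order is measured along Griffiths transversal arcs, holds for every triple. For Zip period maps which need not be smooth, we compute the leading Taylor term of the Hasse invariant from the Kodaira--Spencer map, under a bound on $p$ which is vacuous for minuscule $\mu$. As an application, the Hasse invariant of the moduli space of curves vanishes at each point to order the $a$-number.
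\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ogus \cite{Og01} showed that, for suitable families of Calabi--Yau varieties in characteristic $p$, the multiplicity of the Hasse locus at a point can be read off from the de Rham cohomology of a single fiber. Goldring and Reppen \cite{GR} recast this as a property of a reductive $\fp$-group $G$, a cocharacter $\mu$ and a representation $r$. They verified the property for several classical groups by computing its two sides separately, and found one family for which it fails.

This paper explains both the equalities and the failure by one homogeneity property of the Hasse invariant. It extends the main theorem of \cite{GR} in three directions:
\begin{enumerate}
\item A form of the principle holds for every $(G,\mu,r)$, even when the Hasse invariant is identically zero.
\item The triples which satisfy the principle exactly as stated in \cite{GR} are classified, with no hypothesis on $p$, on $\mu$, or on the CY-representation $r$. They include all triples of Hodge type with nonzero Hasse invariant.
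\item Smoothness of the Zip period map is replaced by a necessary and sufficient condition on its Kodaira--Spencer map.
\end{enumerate}

\subsection{Ogus' Principle, d'apr\`es Goldring--Reppen}

\subsubsection{The two invariants}\label{sec-intro-def}
Let $k$ be an algebraic closure of $\fp$. A \emph{triple} $(G,\mu,r)$ consists of a connected, reductive $\fp$-group $G$, a cocharacter $\mu$ of $G_k$ and an $\fp$-representation $r$ of \emph{CY-type}, meaning that its largest $\mu$-weight has multiplicity one. A morphism $\zeta\colon X\to\GZip$ to the stack of $G$-Zips \cite{PWZ} is called a \emph{Zip period map}.

The representation $r$ gives an $F$-Zip $\Vscr$ on $\GZip$, with Hodge filtration $\fil^\bullet$ and graded pieces $\gr^\bullet$. The smallest nonzero step of its conjugate filtration is a line bundle $\Cscr$, the \emph{conjugate line}. Let $i_0$ be minimal with $\gr^{i_0}\neq0$. The Hasse invariant $\ha=\ha(G,\mu,r)$ is the projection $(\gr^{i_0})^{(p)}\cong\Cscr\to\gr^{i_0}$. For $x\in\GZip(k)$ put
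\[
j(x):=\max\{j \mid \Cscr_x\subset\fil^j_x\},\qquad \clp_x:=\#\{j<j(x)\mid \gr^j\neq0\}.
\]
The second number is the \emph{conjugate line position}. A triple with $\ha\neq0$ satisfies \emph{Ogus' Principle} if
\begin{equation}\label{eq-ogus}
\ord_x\ha=\clp_x\quad\text{for all }x\in\GZip(k).
\end{equation}

\subsubsection{Earlier results}
The main theorem of \cite[\S1.2]{GR} proves \eqref{eq-ogus}, for one representation in each case, for $\GL(n)$ in signature $(n-1,1)$, for $\GL(4)$ in signature $(2,2)$, in the Siegel case, and for odd and even orthogonal groups with $\mu$ of K3 type. The Hilbert case is due to Reppen \cite{Re}. It is also shown in \cite{GR} that \eqref{eq-ogus} fails for $(\Sp(2n),e_1,\std)$. Goldring and Reppen ask which triples and which Zip period maps satisfy \eqref{eq-ogus}, and which satisfy the inequality $\ord_x\ha\leq\clp_x$. They also leave open how smoothness of $\zeta$ compares with Ogus' hypotheses.

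\subsection{An Ogus Principle for every triple}

\subsubsection{The leading Hasse invariant and the depth}
Let $j_0$ be the minimum of $j(x)$ over $\GZip(k)$. Then $\Cscr\subset\fil^{j_0}$. Define the \emph{leading Hasse invariant} and the \emph{depth} by
\[
\hald\colon\Cscr\to\gr^{j_0},\qquad \delta(x):=j(x)-j_0 .
\]
Thus $\hald$ is a nonzero section of a vector bundle. If $\ha\neq0$, then $j_0=i_0$ and $\hald=\ha$. In that case $\delta(x)$ is the invariant used by Ogus. It equals $\clp_x$ when the $\mu$-weights of $r$ are consecutive integers.

\subsubsection{Transversal arcs}\label{sec-intro-arcs}
Let $P$ and $Q$ be the Hodge and conjugate parabolics (\S\ref{sec-zips}). Put $\Ocal=k[[t]]$ and
\[
\Hcal:=G(\Ocal)\cap\mu(t)G(\Ocal)\mu(t)^{-1}.
\]
This group contains $P(\Ocal)$ and stabilizes the lattice $\sum_jt^{-j}\fil^j$ in every representation. An arc $\Spec\Ocal\to\GZip$ is represented by some $g\in G(\Ocal)$. Call it \emph{transversal} if $g\in\Hcal\cdot G(k)\cdot Q(\Ocal)$. This does not depend on the choice of $g$. It is an integrated form of Griffiths transversality: in a frame where the conjugate filtration is constant, $\fil^j$ moves by $i$ steps only at order $t^i$.

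Let $\lambda$ be the dominant weight of the conjugate line (\S\ref{sec-fzip}). Let $R_\lambda$ be the union of those irreducible components of the root system of $G_k$ which are not orthogonal to $\lambda$.

\begin{theorem}\label{th-main}
Let $(G,\mu,r)$ be any triple.
\begin{enumerate}
\item\label{main-arcs} For all $x\in\GZip(k)$, the depth $\delta(x)$ is the minimum of the vanishing orders of $\hald$ along the transversal arcs centered at $x$.
\item\label{main-ineq} For all $x\in\GZip(k)$, one has $\ord_x\hald\leq\delta(x)$.
\item\label{main-eq} Equality holds in \ref{main-ineq} for all $x$ if and only if $\mu$ is minuscule on $R_\lambda$, that is, $|\langle\beta,\mu\rangle|\leq1$ for all $\beta\in R_\lambda$.
\end{enumerate}
\end{theorem}

When $\ha\neq0$, $\mu$ is minuscule and $r$ is semisimple, the equality refines to an equality of closed subschemes (\ref{prop-scheme}).

\subsection{Classification}
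The invariant $\clp_x$ skips the missing Hodge numbers, and a representation in characteristic $p$ can have many of them. So \ref{th-main} does not yet decide \eqref{eq-ogus}. The next theorem does.

Choose simple roots for which $\mu$ is dominant. A simple root is \emph{cominuscule} if it has coefficient one in the highest root of its component. The cominuscule roots are listed below in Bourbaki's numbering, with the rank $\rho$ of the associated Hermitian symmetric space:
\[
\begin{array}{c|ccccccc}
\text{type}&\mathsf A_n&\mathsf B_n&\mathsf C_n&\mathsf D_n&\mathsf D_n&\mathsf E_6&\mathsf E_7\\
\text{node}&i&1&n&1&n-1,\ n&1,\ 6&7\\ \hline
\rho&\min(i,n+1-i)&2&n&2&\lfloor n/2\rfloor&2&3
\end{array}
\]

\begin{theorem}\label{th-class}
Assume that $\ha\neq0$. Let $R_1,\dots,R_s$ be the components of $R_\lambda$. Then $(G,\mu,r)$ satisfies Ogus' Principle if and only if both of the following hold.
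\begin{enumerate}
\item\label{class-a} Each $R_i$ has exactly one simple root $\alpha_i$ with $\langle\alpha_i,\mu\rangle\neq0$, and $\alpha_i$ is cominuscule.
\item\label{class-b} Put $\ell_i=\langle\lambda,\alpha_i^\vee\rangle$ and $b_i=\langle\alpha_i,\mu\rangle$, and let $\rho_i$ be the rank attached to $\alpha_i$. For all integers $0\leq j_i\leq\rho_i$, exactly $\sum_i\ell_ij_i$ distinct $\mu$-weights of $r$ are greater than $\langle\lambda,\mu\rangle-\sum_ib_i\ell_ij_i$.
\end{enumerate}
\end{theorem}

Condition \ref{class-b} simplifies for the representations usually met in geometry. Call $r$ \emph{tame} if its set of weights is saturated (closed under filling in root strings), or if $\langle\lambda,\alpha^\vee\rangle<p$ for all simple roots $\alpha$. Every representation which lifts to characteristic zero is tame.

\begin{theorem}\label{th-tame}
Assume that $\ha\neq0$ and that $r$ is tame. Then $\ord_x\ha\leq\clp_x$ for all $x$. Ogus' Principle holds if and only if there is an integer $b\geq1$ such that
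\begin{enumerate}
\item\label{tame-a} $\langle\beta,\mu\rangle\in\{0,\pm b\}$ for all $\beta\in R_\lambda$, and
\item\label{tame-b} the $\mu$-weights of $r$ in $[\langle w_0\lambda,\mu\rangle,\langle\lambda,\mu\rangle]$ are all congruent modulo $b$, where $w_0$ is the longest element of the Weyl group.
\end{enumerate}
\end{theorem}

The five cases of \cite{GR} satisfy these conditions. (In their unitary case, $\std\oplus\std^\vee$ is normalized to have a two-step Hodge filtration.) So do all Weyl modules of CY-type with $\ha\neq0$ for a minuscule $\mu$, including those of type $\mathsf E_6$ and $\mathsf E_7$. Among these are the mod $p$ analogues of Gross' variations of Hodge structure \cite{Gro}.

By \ref{th-main}\ref{main-ineq}, the inequality $\ord_x\ha\leq\clp_x$ also holds whenever the $\mu$-weights of $r$ are consecutive. It is false in general (\ref{ex-wild}). We do not list all the remaining triples for which it holds.

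\subsection{Zip period maps which are not smooth}\label{sec-intro-nonsmooth}
Let $X$ be a smooth $k$-scheme, $x\in X(k)$, and $\zeta\colon X\to\GZip$ any morphism. A \emph{Griffiths connection} is a connection on the $G$-torsor which is induced from the conjugate $Q$-torsor, and whose Kodaira--Spencer map $\theta$ takes values in $\gr^{-1}$ of the adjoint bundle. It need not be integrable, and it is only needed on the formal neighborhood of $x$. The Gauss--Manin connection is an example. If $\mu$ is minuscule, the condition on $\theta$ is empty, so every $\zeta$ admits a Griffiths connection.

Let $N$ be the largest $\mu$-weight of $\operatorname{Lie}G_k$. Put $d=\delta(\zeta(x))$, and let $\bar c\in\gr_x^{j_0+d}$ be the class of a generator $c$ of $\Cscr_x$. Write $\xi^{[d]}$ for the divided power $\xi^d/d!$. It makes sense whenever $\min(N,d)<p$ (\S\ref{sec-exp}).

\begin{theorem}\label{th-KS}
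Assume that $\zeta$ has a Griffiths connection.
\begin{enumerate}
\item\label{KS-a} One has $\ord_x\zeta^*\hald\geq\min(d,p)$. If $N\leq p$, then $\zeta$ maps every arc centered at $x$ to a transversal arc, and $\ord_x\zeta^*\hald\geq d$.
\item\label{KS-b} Assume that $\min(N,d)<p$. The Taylor term of degree $d$ of $\zeta^*\hald$ at $x$, evaluated on $c$, is
\[
T_xX\to\gr^{j_0}_x,\qquad \tau\mapsto(-\theta(\tau))^{[d]}\,\bar c .
\]
In particular, $\ord_x\zeta^*\hald=d$ if and only if this map is not identically zero.
\end{enumerate}
\end{theorem}

For minuscule $\mu$, this is a complete criterion for every Zip period map with smooth source and every $p$. In general, it suffices to bound $p$ in terms of $\mu$, so the vanishing order may be much larger than $p$. Both bounds are sharp for Griffiths connections (\ref{ex-sharp}). The theorem applies to the Hasse--Witt determinant of families which are not Calabi--Yau (\ref{cor-HW}). The comparison with smoothness is given in \ref{rmk-smooth}.

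\subsection{Ogus' Principle for Hodge-type Shimura varieties and the moduli space of curves}
Let $S_K$ be the special $k$-fiber of a Hodge-type Shimura variety at hyperspecial level, as in \cite[\S1.1]{GR}. Let $Y/S_K$ be the abelian scheme, of relative dimension $g$, given by a symplectic embedding. Write $\hw$ for its Hasse--Witt map, $a(x)$ for the $a$-number of $Y_x$, and $a_0$ for the minimum of $a(x)$.

\begin{corollary}\label{cor-Hodge}
Conjecture 1.3.1 of \cite{GR} is true: if the conjugacy class of $\mu$ is defined over $\fp$, then for all $x\in S_K(k)$,
\[
\ord_x\ha(H^g_{\dR}(Y/S_K))=\clp_xH^g_{\dR}(Y/S_K)=a(x).
\]
Without any hypothesis on $\mu$, one has $\ord_x(\wedge^{g-a_0}\hw)=a(x)-a_0$.
\end{corollary}

\begin{corollary}\label{cor-curves}
Let $g\geq2$ and let $p$ be any prime. The Hasse invariant of the moduli stack $\mathcal M_{g,k}$ vanishes at each curve $C$ to order exactly the $a$-number of $C$.
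\end{corollary}

\subsection{Approach and related work}
Near a point, the Hasse invariant is a polynomial on the unipotent radical opposite to $P$. Conjugation by $\mu$ makes this polynomial weighted homogeneous, of degree $\delta(x)$. Transversal arcs detect the weighted degree. The vanishing order detects the ordinary degree, and the two agree when all variables have weight one.

The cone structure of Schubert varieties in cominuscule flag varieties is well known, see for instance \cite[\S2.4]{GrK}. In characteristic zero, the vanishing order of a highest weight section is the PBW degree of an extremal vector. Cherednik and Feigin \cite{CF} studied these degrees and proved their additivity, and the cominuscule case appears in \cite[Appendix~A]{FM}. Our transversal arcs are modeled on Ogus' filtrations transversal to an ideal \cite{Og94}. Differentiating the Hasse invariant by means of the Gauss--Manin connection is an idea of Katz and Ogus \cite{Og01}.

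For later work on singularities of Ekedahl--Oort strata, see \cite{KLR}. That paper also announces a computation by Goldring, Koskivirta and Reppen for a non-ordinary Hasse invariant of unitary Shimura varieties. When $\ha=0$, our $\hald$ is in general different from the $\mu$-ordinary Hasse invariant of \cite{KW}, which is not studied here.

\subsection{Outline}
\S\ref{sec-background} fixes notation. \S\ref{sec-homog} establishes the homogeneity and proves \ref{th-main}. \S\ref{sec-class} proves \ref{th-class} and \ref{th-tame}, and \S\ref{sec-KS} proves \ref{th-KS}. The applications are in \S\ref{sec-app}.

\section{Notation and background}\label{sec-background}

\subsection{Root data}
After conjugating $\mu$, choose a Borel pair $T\subset B^+$ over $\fp$ such that $\mu\in X_*(T)$ is dominant. Let $B$ be the opposite Borel. Write $R$, $\Delta$ and $W$ for the roots, the simple roots of $B^+$ and the Weyl group. Let $x_\beta$ be the root homomorphisms and $\dot w$ a lift of $w\in W$. Put $I=\{\alpha\in\Delta\mid\langle\alpha,\mu\rangle=0\}$. From now on groups and representations are taken over $k$.

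For a representation $V$, let $V_n$ be the $\mu$-weight space of weight $n$, with projection $\pr_n$. Put $V_{\leq n}=\bigoplus_{i\leq n}V_i$. This notation also applies to $\fkg=\operatorname{Lie}G$.

\subsection{\texorpdfstring{$G$}{G}-Zips}\label{sec-zips}
Let $P\supset B$ and $P^+\supset B^+$ be the parabolics of non-positive and non-negative $\mu$-weights. Put $L=P\cap P^+$ and $Q=(P^+)^{(p)}$. Since $B^+$ is defined over $\fp$, it is contained in $Q$. By \cite[\S3]{PWZ}, one has $\GZip\cong[E\backslash G]$ for a smooth subgroup $E\subset P\times Q$ acting by $(a,q)\cdot g=agq^{-1}$. The $G$-Zip attached to $g$ has trivial $G$-torsor, with the reductions $P$ and $gQ$.

Let $U$ be the unipotent radical of $P^+$. The product map $P\times U\to G$ is an open immersion. Fix an order on the roots of $U$ and use the coordinates $u(y)=\prod_\beta x_\beta(y_\beta)$. Grade $k[U]$ by giving $y_\beta$ the \emph{$\mu$-degree} $\langle\beta,\mu\rangle\geq1$. Then $f$ is homogeneous of $\mu$-degree $n$ if and only if $f(\mu(t)u\mu(t)^{-1})=t^nf(u)$. In particular,
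\begin{equation}\label{eq-homog}
u\mapsto\pr_{n+i}(uz)\ \text{ is homogeneous of $\mu$-degree $i$ for all $z\in V_n$.}
\end{equation}

\subsection{Order of vanishing}
The order of a section $f$ of a vector bundle $\mathscr E$ at a point $x$ of a smooth scheme is the supremum of the $n$ with $f\in\mathfrak m_x^n\mathscr E_x$. It does not decrease under pullback and is preserved by smooth pullback. On $\GZip$ it is computed on the cover $G$.

\subsection{The Hasse invariant as a function on \texorpdfstring{$G$}{G}}\label{sec-fzip}
Let $V$ be the space of $r$. Since $r$ is defined over $\fp$, the top weight space of $\mu^{(p)}$ is a line $kv$. This line is $Q$-stable. We define $\lambda$ to be its character, which is dominant. Over $G$ one has
\[
\Vscr=V\otimes\Ocal_G,\qquad\fil^j=V_{\leq-j}\otimes\Ocal_G,\qquad\Cscr_g=k\cdot gv .
\]
Let $V'\subset V$ be the subrepresentation generated by $v$. It is a highest weight module. So $V'\subset V_{\leq n_0}$, where $n_0:=\langle\lambda,\mu\rangle$. Since $v\in V_{n_0}$, we get $j_0=-n_0$. Hence $\hald$ pulls back to
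\[
h\colon G\to V_{n_0},\qquad h(g)=\pr_{n_0}(gv).
\]
If $a\in P$ has Levi component $\bar a$ and $q\in Q$, then
\begin{equation}\label{eq-equiv}
h(agq)=\lambda(q)\,\bar a\cdot h(g).
\end{equation}

One has $\ha\neq0$ if and only if $n_0$ is the largest $\mu$-weight of $V$. In that case $V_{n_0}=kv$ is $L$-stable, so $\langle\lambda,\alpha^\vee\rangle=0$ for all $\alpha\in I$. If the class of $\mu$ is defined over $\fp$, then $\mu^{(p)}=\mu$ because both are dominant, and so $\ha\neq0$.

\section{Homogeneity of the Hasse invariant}\label{sec-homog}

\subsection{Reduction to extremal weights}
For $\nu=w\lambda$, the vector $v_\nu:=\dot wv$ spans the $\nu$-weight space of $V'$. Define
\[
m(\nu):=\ord_{g=1}\pr_{n_0}(gv_\nu),\qquad\delta(\nu):=\langle\lambda-\nu,\mu\rangle,\qquad F_\nu(y):=\pr_{n_0}(u(y)v_\nu).
\]
Let $\clp(\nu)$ be the number of distinct $\mu$-weights of $V$ greater than $\langle\nu,\mu\rangle$. By the Bruhat decomposition $G=\bigcup_wB\dot wB^+$, each $x\in\GZip(k)$ is represented by some $a\dot wq$ with $a\in P(k)$ and $q\in Q(k)$.

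\begin{lemma}\label{lem-slice}
Let $x$ be represented by $a\dot wq$ and put $\nu=w\lambda$.
\begin{enumerate}
\item One has $\ord_x\hald=m(\nu)$, $\delta(x)=\delta(\nu)$ and $\clp_x=\clp(\nu)$.
\item The polynomial map $F_\nu$ is nonzero and homogeneous of $\mu$-degree $\delta(\nu)$. It involves only the $y_\beta$ with $\beta\in R_\lambda$.
\item The smallest ordinary degree of a monomial of $F_\nu$ is $m(\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq-equiv} and the fact that $P$ preserves each $V_{\leq n}$. On the dense open neighborhood $P\times U$ of $1$, one has $\pr_{n_0}(a\,u(y)v_\nu)=\bar aF_\nu(y)$. This gives (c). It also gives $F_\nu\neq0$, since $h(1)=v\neq0$. Homogeneity is \eqref{eq-homog}.

Finally, let $G'$ be the semisimple normal subgroup generated by the root groups of $R\setminus R_\lambda$. The vector $v$ is fixed by a Borel subgroup of $G'$, hence by $G'$. By normality, $G'$ acts trivially on $V'$. So its coordinates do not occur in $F_\nu$.
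\end{proof}

\begin{lemma}\label{lem-refl}
For all $\nu\in W\lambda$ and $\gamma\in R$, one has $m(\nu)\leq m(s_\gamma\nu)+|\langle\nu,\gamma^\vee\rangle|$. In particular, $m(s_\gamma\lambda)\leq\langle\lambda,\gamma^\vee\rangle$ if $\gamma$ is positive.
\end{lemma}

\begin{proof}
We may assume that $n:=-\langle\nu,\gamma^\vee\rangle>0$. Write $\nu=w\lambda$. Then $w^{-1}(-\gamma)$ is positive, so $x_{-\gamma}$ fixes $v_\nu$. By the representation theory of $\SL(2)$, the coefficient of $z^n$ in $x_\gamma(z)v_\nu$ is a nonzero multiple of $v_{s_\gamma\nu}$. Therefore $(g,z)\mapsto\pr_{n_0}(g\,x_\gamma(z)v_\nu)$ has order at most $m(s_\gamma\nu)+n$ at $(1,0)$. It has order at least $m(\nu)$, being a pullback of $g\mapsto\pr_{n_0}(gv_\nu)$. The last assertion follows from $m(\lambda)=0$.
\end{proof}

\subsection{The order along transversal arcs}

\begin{proof}[Proof of \ref{th-main}]
\ref{main-arcs} Consider a transversal arc centered at $x$. By the Bruhat decomposition it is represented by $g=\kappa\dot wq$, with $\kappa\in\Hcal$ and $q\in Q(\Ocal)$. Put $\nu=w\lambda$. Since $\mu(t)^{-1}\kappa\mu(t)\in G(\Ocal)$,
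\[
\pr_{n+i}(\kappa V_n)\subset t^i\,V_{n+i}\otimes\Ocal\qquad\text{for all }n\text{ and all }i\geq0 .
\]
Thus the automorphism $\kappa(0)$ preserves each $V_{\leq n}$, which gives $\delta(x)=\delta(\nu)$. The same inclusion shows that $t^{\delta(\nu)}$ divides $h(g)=\lambda(q)\pr_{n_0}(\kappa v_\nu)$.

Conversely, represent $x$ by $a\dot wq$ as in \ref{lem-slice}. Choose a $k$-point $y$ with $F_\nu(y)\neq0$. The arc
\[
g=a\,\mu(t)u(y)\mu(t)^{-1}\,\dot wq
\]
is transversal and centered at $x$. On it, $h(g)=t^{\delta(\nu)}\lambda(q)\,\bar aF_\nu(y)$ has order exactly $\delta(x)$.

\ref{main-ineq} The ordinary degree of a monomial is at most its $\mu$-degree. Apply \ref{lem-slice}.

\ref{main-eq} If $\mu$ is minuscule on $R_\lambda$, the two degrees agree on the monomials of $F_\nu$. Conversely, assume that $m=\delta$ on $W\lambda$. Let $\gamma$ be the highest root of a component of $R_\lambda$. Then $\langle\lambda,\gamma^\vee\rangle>0$, and \ref{lem-refl} gives
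\[
\langle\lambda,\gamma^\vee\rangle\langle\gamma,\mu\rangle=\delta(s_\gamma\lambda)=m(s_\gamma\lambda)\leq\langle\lambda,\gamma^\vee\rangle .
\]
So $\langle\gamma,\mu\rangle\leq1$, and $\mu$ is minuscule on that component.
\end{proof}

\begin{example}
For $(\Sp(2n),e_1,\std)$ with $n\geq2$ and $\nu=-e_1$, the polynomial $F_\nu$ contains the monomial $y_{2e_1}$. It has ordinary degree $1$ and $\mu$-degree $2$. This accounts for the failure found in \cite{GR}.
\end{example}

\subsection{A scheme-theoretic Ogus Principle}
Let $f$ be a local equation for a section of a line bundle on a smooth scheme. Let $Z_j(f)$ be the closed subscheme cut out by the $Df$, where $D$ runs over the differential operators of order at most $j$, divided powers included. Its points are those where $f$ has order greater than $j$. Its formation commutes with smooth pullback.

\begin{proposition}\label{prop-scheme}
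Assume that $\ha\neq0$, that $\mu$ is minuscule and that $V'$ is simple (as it is when $r$ is semisimple). Let $\zeta\colon X\to\GZip$ be smooth. For all $j\geq0$, the scheme $Z_j(\zeta^*\ha)$ is the zero scheme of $\zeta^*\Cscr\to\zeta^*(\Vscr/\fil^{i_0+j+1})$.
\end{proposition}

\begin{proof}
By smooth descent we may take $X=G$ and work on a chart $PUg_0$ with $g_0\in G(k)$. There both subschemes are pulled back from $U$. Put $c=g_0v$ and regard $\phi=\pr_{n_0}$ as a linear form. The Hasse invariant is $F(y)=\phi(u(y)c)$.

Since $\mu$ is minuscule, $u(y'+y)=u(y')u(y)$. Write $r(u(y))=\sum_ey^eX_e$, where $e$ runs over multi-indices. The operator $X_e$ raises $\mu$-weights by $|e|$. Expanding $F(y'+y)$ shows that the divided derivative $\partial^{[e]}F$ equals $\phi X_e(u(y)c)$. So it suffices to show that the forms $\phi X_e$ with $|e|=i$ span the dual of $V'_{n_0-i}$.

Suppose that they all kill $z\in V'_{n_0-i}$. Then $\phi(uz)=0$ for all $u\in U$. Since $PU$ is dense, $\phi(gz)=0$ for all $g\in G$. So $z$ generates a proper subrepresentation of $V'$, and $z=0$.
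\end{proof}

\begin{remark}
The hypothesis on $V'$ cannot be dropped. At a superspecial point of the Siegel threefold, $\ha=y_1y_3-y_2^2$ and the locus $\Cscr\subset\fil^2$ has ideal $(y_1,y_2,y_3)$. For $p=2$ the ideal of $Z_1(\ha)$ is $(y_1,y_2^2,y_3)$.
\end{remark}

\section{Ogus Principle: the classification}\label{sec-class}

Throughout this section $\ha\neq0$. For $\alpha\in\Delta$ put $\lambda_\alpha=\langle\lambda,\alpha^\vee\rangle$ and $\mu_\alpha=\langle\alpha,\mu\rangle$. By \S\ref{sec-fzip}, $\lambda_\alpha>0$ implies $\mu_\alpha>0$. By \ref{lem-slice}, Ogus' Principle says that $m(\nu)=\clp(\nu)$ for all $\nu\in W\lambda$.

\subsection{Necessity of the cominuscule condition}
The function $h$ is now a highest weight section. By Chevalley's formula (\cite[II.2.6]{Ja}, \cite[Theorem~2.2.1]{GK}), its divisor is $\sum_{\alpha\in\Delta}\lambda_\alpha D_\alpha$, where $D_\alpha$ is the closure of $B\dot s_\alpha B^+$. Let $e_\alpha(w)$ be the multiplicity of $D_\alpha$ at $\dot w$. Then
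\begin{equation}\label{eq-chev}
m(w\lambda)=\sum_{\alpha\in\Delta}\lambda_\alpha e_\alpha(w),\qquad\text{and}\qquad e_\alpha(w)>0\iff s_\alpha\leq w .
\end{equation}

If $\delta(\nu)<\delta(\nu')$, then the $\mu$-weight $\langle\nu,\mu\rangle$ is counted by $\clp(\nu')$ but not by $\clp(\nu)$. So Ogus' Principle implies
\begin{equation}\label{eq-mono}
\delta(\nu)<\delta(\nu')\ \Longrightarrow\ m(\nu)<m(\nu')\qquad(\nu,\nu'\in W\lambda).
\end{equation}
This condition depends on $r$ only through $\lambda$, which lets us treat arbitrary representations.

\begin{proposition}\label{prop-nec}
Condition \eqref{eq-mono} implies \ref{th-class}\ref{class-a}.
\end{proposition}

\begin{proof}
Fix a component $R_i$ and a simple root $\alpha\in R_i$ with $\lambda_\alpha>0$. Then $\alpha\notin I$.

\emph{Step 1: every other simple root of $R_i$ lies in $I$.} Suppose not. Choose a simple root $\beta\neq\alpha$ of $R_i$ outside $I$, as close to $\alpha$ as possible in the Dynkin diagram. The interior vertices of the path from $\alpha$ to $\beta$ lie in $I$, so they are orthogonal to $\lambda$. If $\lambda_\beta>0$, the roles of $\alpha$ and $\beta$ are symmetric, and we arrange that $\langle\beta,\alpha^\vee\rangle\geq-1$. In all cases $-\lambda_\beta\langle\beta,\alpha^\vee\rangle\leq\lambda_\beta$. Consider
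\[
\nu=s_\alpha s_\beta\lambda=\lambda-\lambda_\beta\beta-(\lambda_\alpha-\lambda_\beta\langle\beta,\alpha^\vee\rangle)\alpha .
\]
By this formula and \eqref{eq-chev},
\[
\delta(\nu)\leq\lambda_\beta\mu_\beta+(\lambda_\alpha+\lambda_\beta)\mu_\alpha,\qquad m(\nu)\geq\lambda_\alpha+\lambda_\beta .
\]
The sum of the simple coroots along the path is a coroot $\gamma^\vee$. The support of the positive root $\gamma$ contains $\alpha$ and $\beta$, and $\langle\lambda,\gamma^\vee\rangle=\lambda_\alpha+\lambda_\beta$. For $\nu'=s_\gamma\lambda$, using \ref{lem-refl}, we get
\[
\delta(\nu')\geq(\lambda_\alpha+\lambda_\beta)(\mu_\alpha+\mu_\beta),\qquad m(\nu')\leq\lambda_\alpha+\lambda_\beta .
\]
Thus $\delta(\nu')-\delta(\nu)\geq\lambda_\alpha\mu_\beta>0$ while $m(\nu')\leq m(\nu)$. This contradicts \eqref{eq-mono}.

\emph{Step 2: $\alpha$ is cominuscule.} Put $\ell=\lambda_\alpha$ and $b=\mu_\alpha$. For $\gamma\in R_i$, let $n(\gamma)$ be the coefficient of $\alpha$ in $\gamma$. The coefficient of $\alpha^\vee$ in $\gamma^\vee$ is the integer $n^\vee(\gamma)=n(\gamma)|\alpha|^2/|\gamma|^2$. By Step 1,
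\[
\langle\gamma,\mu\rangle=b\,n(\gamma),\qquad\langle\lambda,\gamma^\vee\rangle=\ell\,n^\vee(\gamma).
\]
Suppose that $\alpha$ is not cominuscule. The highest root is long, so there is a long root $\gamma$ with $n(\gamma)\geq2$. (In simply laced type all roots count as long.) Take such a $\gamma$ of minimal height. Some simple reflection lowers the height of $\gamma$, and by minimality it is $s_\alpha$. Hence $\beta:=s_\alpha\gamma=\gamma-\varepsilon\alpha$ is a positive long root with $n(\beta)\leq1$, where $\varepsilon=|\gamma|^2/|\alpha|^2$.

Suppose that $\varepsilon>1$. Since $n(\beta)/\varepsilon$ is an integer, $n(\beta)=0$. So $n(\gamma)=\varepsilon$ and $n^\vee(\gamma)=1$. Then
\[
\delta(s_\alpha\lambda)=\ell b<\varepsilon\ell b=\delta(s_\gamma\lambda),\qquad m(s_\gamma\lambda)\leq\ell\leq m(s_\alpha\lambda),
\]
by \ref{lem-refl} and \eqref{eq-chev}. This contradicts \eqref{eq-mono}.

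Suppose that $\varepsilon=1$. Then $n(\beta)=1$, $n(\gamma)=2$ and $\langle\alpha,\beta^\vee\rangle=-1$. The weights
\[
\lambda,\qquad s_\alpha\lambda=\lambda-\ell\alpha,\qquad s_\beta s_\alpha\lambda=\lambda-\ell\alpha-2\ell\beta,\qquad s_\gamma\lambda=\lambda-2\ell\gamma
\]
have depths $0$, $\ell b$, $3\ell b$ and $4\ell b$. The Weyl group elements involved lie in the Weyl group of $R_i$, so by \eqref{eq-chev} the four values of $m$ are multiples of $\ell$. By \eqref{eq-mono} they increase strictly. Hence $m(s_\gamma\lambda)\geq3\ell$. But \ref{lem-refl} gives $m(s_\gamma\lambda)\leq2\ell$.
\end{proof}

\subsection{The cominuscule case}

\begin{proof}[Proof of \ref{th-class}]
By \ref{prop-nec}, we may assume \ref{class-a} and must show that Ogus' Principle is then equivalent to \ref{class-b}. Let $\varpi_i^\vee$ be the fundamental coweight of $\alpha_i$. For $w\in W$, let $j_i(w)$ be the coefficient of $\alpha_i^\vee$ in $\varpi_i^\vee-w^{-1}\varpi_i^\vee$. For $\nu=w\lambda$, the coefficient of $\alpha_i$ in $\lambda-\nu$ is
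\[
\langle\lambda-w\lambda,\varpi_i^\vee\rangle=\langle\lambda,\varpi_i^\vee-w^{-1}\varpi_i^\vee\rangle=\ell_i\,j_i(w).
\]
Since $V_{n_0}=kv$, each monomial $\prod y_\beta^{e_\beta}$ of $F_\nu$ satisfies $\sum e_\beta\beta=\lambda-\nu$. Each root of $U$ in $R_i$ contains $\alpha_i$ exactly once. So \ref{lem-slice} gives
\begin{equation}\label{eq-values}
m(\nu)=\sum_i\ell_i\,j_i(w),\qquad\delta(\nu)=\sum_ib_i\ell_i\,j_i(w).
\end{equation}

The integer $j_i(w)$ depends only on the component of $w$ in the Weyl group of $R_i$. Its minimum is $j_i(1)=0$. Its maximum is $j_i(w_0)$, which is the number $\rho_i$ in the table. Since $\varpi_i^\vee$ is minuscule, $j_i(w)$ changes by at most one when $w$ is multiplied on the right by a simple reflection. Hence $(j_i(w))_i$ takes every value with $0\leq j_i\leq\rho_i$. By \eqref{eq-values}, condition \ref{class-b} says exactly that $\clp(\nu)=m(\nu)$ for all $\nu\in W\lambda$.
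\end{proof}

\subsection{Tame representations}

\begin{lemma}\label{lem-tame}
Assume that $r$ is tame, and let $\nu\in W\lambda$. At least $m(\nu)$ integers in the interval $(\langle\nu,\mu\rangle,n_0]$ have the form $\langle\chi,\mu\rangle$, where $\chi\in\lambda+\ZZ R_\lambda$ is a weight of $V$.
\end{lemma}

\begin{proof}
Assume first that the weights of $V$ are saturated. We induct on the height of $\lambda-\nu$, the case $\nu=\lambda$ being trivial. Choose $\alpha\in\Delta$ with $n=-\langle\nu,\alpha^\vee\rangle>0$. It lies in $R_\lambda$. If $\alpha\in I$, then $\dot s_\alpha\in P$, so $\nu$ and $s_\alpha\nu$ have the same $m$ and the same $\mu$-weight. If $\alpha\notin I$, the weights $\nu+\alpha,\dots,\nu+n\alpha$ supply $n$ integers in $(\langle\nu,\mu\rangle,\langle s_\alpha\nu,\mu\rangle]$, and $m(\nu)\leq m(s_\alpha\nu)+n$ by \ref{lem-refl}. In both cases the claim for $s_\alpha\nu$ implies the claim for $\nu$.

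Assume now that $\lambda_\alpha<p$ for all $\alpha\in\Delta$. Let $M$ be the simple quotient of $V'$, and let $X_\beta\in\fkg$ be root vectors. By Curtis' theorem, the only vectors of $M$ killed by all $X_\beta$ with $\beta>0$ are those of weight $\lambda$ \cite[II.3.10, II.3.15]{Ja}. Choose roots $\beta_1,\dots,\beta_l$ of $U$, with $l$ maximal, such that $X_{\beta_l}\cdots X_{\beta_1}v_\nu$ has nonzero image $z$ in $M$. Then $\operatorname{Lie}U$ kills $z$. Now apply positive root vectors of $L$ to $z$ for as long as the result is nonzero. This changes neither the $\mu$-weight nor the property of being killed by $\operatorname{Lie}U$. The process therefore ends in weight $\lambda$, and so $z$ has $\mu$-weight $n_0$.

It follows that $t_1\cdots t_l$ has nonzero coefficient in $\pr_{n_0}(x_{\beta_l}(t_l)\cdots x_{\beta_1}(t_1)v_\nu)$. Hence $m(\nu)\leq l$. The weights $\nu+\beta_1+\dots+\beta_i$ of $V'$, for $1\leq i\leq l$, supply $l$ integers as required.
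\end{proof}

\begin{proof}[Proof of \ref{th-tame}]
The inequality $m(\nu)\leq\clp(\nu)$ follows from \ref{lem-tame}. If $R_\lambda$ is empty, Ogus' Principle holds and one can take $b=1$. Assume that $R_\lambda$ is not empty.

Suppose that Ogus' Principle holds, and use the notation of \ref{th-class}. Each $\lambda-l\alpha_i$ with $0\leq l\leq\ell_i$ is a weight of $V$. This follows either from saturation or from $\ell_i<p$ and the $\mathfrak{sl}_2$-relations. Since $\clp(s_{\alpha_i}\lambda)=\ell_i$, the only $\mu$-weights of $V$ in $[n_0-\ell_ib_i,n_0]$ are the $n_0-lb_i$. So $b_i$ is the difference between the two largest $\mu$-weights of $V$. It is thus independent of $i$, which gives \ref{tame-a}.

Now assume \ref{tame-a}. By \ref{lem-slice}, $m(\nu)=\delta(\nu)/b$. This is the number of integers in $(\langle\nu,\mu\rangle,n_0]$ which are congruent to $n_0$ modulo $b$. The integers supplied by \ref{lem-tame} are of this form, so all these integers are $\mu$-weights. Hence $\clp(\nu)-m(\nu)$ is the number of $\mu$-weights in that interval which are not congruent to $n_0$. It vanishes for all $\nu$ if and only if \ref{tame-b} holds.
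\end{proof}

\begin{example}\label{ex-wild}
Both assertions of \ref{th-tame} fail without tameness.
\begin{enumerate}
\item Let $G=\SL(2)$, $\mu=\alpha^\vee$, and let $r$ be $\std$ composed with Frobenius. At the closed point, $\ord_x\ha=p$ and $\clp_x=1$.
\item Let $G=\SL(2)\times\SL(2)$ and $\mu=\alpha_1^\vee+n\alpha_2^\vee$ with $n\geq2$. Let $r$ be the external tensor product of $\mathrm{Sym}^{p-1}$ with its Frobenius twist. The $\mu$-weights are $n_0-2(i+npj)$ for $0\leq i,j\leq p-1$, and exactly $i+pj$ of them exceed the one indexed by $(i,j)$. Here $\ell_1=p-1$ and $\ell_2=p(p-1)$. So Ogus' Principle holds by \ref{th-class}, although $b_1=2\neq2n=b_2$.
\end{enumerate}
\end{example}

\section{Ogus Principle for non-smooth Zip period maps}\label{sec-KS}

In this section $\ha$ is allowed to vanish identically.

\subsection{Divided powers}\label{sec-exp}
For $\xi\in\operatorname{Lie}U$, let $D_\xi$ be the right-invariant derivation of $k[U]$ with value $\xi$ at $1$. If $\xi\in\fkg_i$, then $D_\xi$ lowers $\mu$-degrees by $i$.

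Assume that $N<p$ and let $\xi\in\fkg_1$. There is a unique point $\exp\xi\in U(k)$ such that
\begin{equation}\label{eq-exp}
f(\exp\xi)=D_\xi^nf/n!\qquad\text{for all $f\in k[U]$ homogeneous of $\mu$-degree $n<p$.}
\end{equation}
Indeed, \eqref{eq-exp} prescribes the coordinates $y_\beta$, and it then holds for monomials by the Leibniz rule. Define $\xi^{[d]}$ to be the component of $r(\exp\xi)$ which raises $\mu$-weights by $d$. It is $L$-equivariant and is a homogeneous polynomial of degree $d$ in $\xi$. Applying \eqref{eq-exp} to matrix coefficients gives $\xi^{[d]}=\xi^d/d!$ for $d<p$. If $N\geq p$ and $d<p$, we take this last formula as the definition.

\subsection{Normalizing an arc}
Keep the notation of \S\ref{sec-intro-nonsmooth}. Lift $\zeta$ to $G$ on the formal neighborhood of $x$, and let $g_0\in G(k)$ be the image of $x$. An arc in $X$ centered at $x$, with tangent vector $\tau$, gives $g\in G(\Ocal)$ with $g(0)=g_0$. Along the arc the connection is $\frac{d}{dt}+A$. Writing a prime for $\frac d{dt}$, the two defining conditions of a Griffiths connection give
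\[
A\in\fkg_{\leq1}\otimes\Ocal,\qquad C:=g^{-1}g'+\Ad(g^{-1})A\in\operatorname{Lie}Q\otimes\Ocal .
\]
Moreover $\theta(\tau)=\pr_1A(0)$. We make two modifications. Neither affects transversality, and by \eqref{eq-equiv} neither affects the leading term of $h(g)$.

First, replace $g$ by $gq$, where $q\in Q(\Ocal)$ and $q(0)=1$. This replaces $C$ by $q^{-1}q'+\Ad(q^{-1})C$. Suppose that $C\equiv t^{i-1}Z\bmod t^i$ with $1\leq i\leq p-1$. Since $Q$ is smooth, we can choose $q\equiv1-t^iZ/i\bmod t^{i+1}$, and the new $C$ is divisible by $t^i$. So we may assume that $C\equiv0\bmod t^{p-1}$.

Second, write $g=aug_0$ with $a\in P(\Ocal)$, $u\in U(\Ocal)$ and $a(0)=u(0)=1$. Change the trivialization by $a$. This replaces $g$ by $ug_0$ and $A$ by $a^{-1}a'+\Ad(a^{-1})A$. It preserves $C$, the condition on $A$, and $\pr_1A(0)$.

Now $\eta:=u'u^{-1}=-A+\Ad(g)C$ lies in $\operatorname{Lie}U\otimes\Ocal$. Its component $\eta_1$ in $\fkg_1\otimes\Ocal$ therefore satisfies
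\begin{equation}\label{eq-ode}
\eta\equiv\eta_1\bmod t^{p-1},\qquad\eta_1(0)=\xi:=-\theta(\tau).
\end{equation}

\begin{lemma}\label{lem-ode}
Let $f\in k[U]$ be homogeneous of $\mu$-degree $n$. Then $t^{\min(n,p)}$ divides $f(u)$. If $n<p$, the coefficient of $t^n$ in $f(u)$ is $D_\xi^nf/n!$.
\end{lemma}

\begin{proof}
We induct on $n$, the case $n=0$ being clear. For $n\geq1$, the series $f(u)$ has no constant term, since $u(0)=1$. By the chain rule and \eqref{eq-ode},
\[
f(u)'=(D_\eta f)(u)\equiv(D_{\eta_1}f)(u)\bmod t^{p-1}.
\]
Here $D_{\eta_1}f$ is an $\Ocal$-linear combination of functions of $\mu$-degree $n-1$. By induction, $t^{\min(n,p)-1}$ divides $f(u)'$. The integers $1,\dots,p-1$ are invertible, so $t^{\min(n,p)}$ divides $f(u)$.

If $n<p$, the congruence holds modulo $t^n$. By induction, the coefficient of $t^{n-1}$ on its right side is $D_\xi^{n-1}(D_\xi f)/(n-1)!$. Dividing by $n$ gives the second assertion.
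\end{proof}

\subsection{The leading term of the Hasse invariant}

\begin{proof}[Proof of \ref{th-KS}]
Take $c=g_0v$. By the definition of $d$, we can write $c=\sum_{i\geq d}c_i$ with $c_i\in V_{n_0-i}$ and $c_d=\bar c$. Along a normalized arc,
\[
h(g)=\sum_{i\geq d}f_i(u),\qquad f_i(u):=\pr_{n_0}(uc_i).
\]
By \eqref{eq-homog}, $f_i$ is homogeneous of $\mu$-degree $i$. By \ref{lem-ode}, $t^{\min(d,p)}$ divides $h(g)$. If $N\leq p$, the same lemma shows that $t^{\langle\beta,\mu\rangle}$ divides $y_\beta(u)$ for every root $\beta$ of $U$. Then $\tilde u:=\mu(t)^{-1}u\mu(t)$ lies in $U(\Ocal)$. So $u\in\Hcal$, the arc is transversal, and $f_i(u)=t^if_i(\tilde u)$. The order of a section at $x$ is the minimum of its orders along arcs, because $X$ is smooth. This proves \ref{KS-a}.

If $d<p$, then by \ref{lem-ode} the terms with $i>d$ are divisible by $t^{d+1}$, and the coefficient of $t^d$ in $f_d(u)$ is $\xi^d\bar c/d!$. If $N<p$, then $\tilde u(0)=\exp\xi$ by \ref{lem-ode}, so the coefficient of $t^d$ in $h(g)$ is $f_d(\exp\xi)$. In both cases this coefficient is $\xi^{[d]}\bar c$. By \ref{KS-a}, $\zeta^*\hald$ has order at least $d$ at $x$. Hence the coefficient is the value at $\tau$ of the Taylor term of degree $d$. This proves \ref{KS-b}.
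\end{proof}

\begin{example}\label{ex-sharp}
Let $G=\GL(n+1)$, $\mu=(n,\dots,1,0)$ and $r=\std$. Define $\zeta$ on the affine line by $g=(1+t^pE_{1,n+1})\dot w_0$, where $E_{1,n+1}$ is a matrix unit. Since $g'=0$, the trivial connection is a Griffiths connection, with $\theta=0$. At the origin $N=d=n$, and $h(g)$ has order $p$. So the bound $N\leq p$ in \ref{th-KS}\ref{KS-a} cannot be relaxed (take $n=p+1$), nor can the bound in \ref{th-KS}\ref{KS-b} (take $n=p$). We do not claim that these examples arise from families of varieties.
\end{example}

\begin{remark}\label{rmk-smooth}
The two hypotheses on $\zeta$ give opposite inequalities. Smoothness gives $\ord_x\leq d$, by \ref{th-main}. A Griffiths connection gives $\ord_x\geq d$ when $\min(N,d)\leq p$. For minuscule $\mu$ the connection always exists, so smoothness suffices for equality.

For other $\mu$ the two hypotheses can be incompatible. Let $G$ be $\GL(n)$ or $\GSp(2n)$, with $r=\std$ of CY-type. Every $\nu\neq\lambda$ in $W\lambda$ has the form $s_\gamma\lambda$ with $\langle\lambda,\gamma^\vee\rangle=1$. So $\ha$ has order at most one everywhere on $\GZip$, by \ref{lem-refl}. By \ref{th-KS}\ref{KS-a}, a map with a Griffiths connection is therefore never smooth at a point with $d\geq2$. This applies, for instance, to $H^3_{\dR}$ of a family of Calabi--Yau threefolds.
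\end{remark}

\section{Applications}\label{sec-app}

\subsection{Application to Hodge-type Shimura varieties}
We use two facts, both recalled in \cite[\S\S1.1, 1.3]{GR}. There is a smooth morphism $\zeta\colon S_K\to\GZip$ with $\mu$ minuscule \cite{Zh}. The $F$-Zip $H^1_{\dR}(Y/S_K)$ is the pullback of the one attached to a representation $r_1$ with $\mu$-weights $0$ and $-1$, each of multiplicity $g$.

\begin{proof}[Proof of \ref{cor-Hodge}]
The representation $r=\wedge^gr_1$ is of CY-type, and its $\mu$-weights are $0,-1,\dots,-g$. Let $\Cscr_0\subset H^1_{\dR}$ be the conjugate subbundle, so that $\zeta^*\Cscr=\wedge^g\Cscr_0$. Choosing a basis of $\Cscr_{0,x}$ adapted to the Hodge filtration gives
\[
\clp_x=j(x)=\dim(\Cscr_{0,x}\cap\fil^1_x)=a(x).
\]
The locus $j=j_0$ is open and dense in $\GZip$, and $\zeta$ is open. So $j_0=a_0$. By \ref{th-main}\ref{main-eq} and smoothness,
\[
\ord_x\zeta^*\hald=a(x)-a_0 .
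\]
If the class of $\mu$ is defined over $\fp$, then $a_0=0$ and $\hald=\ha$ by \S\ref{sec-fzip}. This proves the conjecture.

It remains to compare $\zeta^*\hald$ with $\wedge^{g-a_0}\hw$. Locally, $\Cscr_0\to H^1_{\dR}$ is a $2g\times g$ matrix whose first $g$ rows form $\hw$. The coordinates of $\zeta^*\hald$ are the maximal minors which use exactly $g-a_0$ rows of $\hw$. Those which use more rows of $\hw$ vanish identically.

Let $\omega\in\wedge^{g-a_0}\Cscr_0^\vee$ be a product of rows of $\hw$. The wedge pairing with $\wedge^{a_0}\Cscr_0^\vee$ is perfect, and the $2g$ rows generate $\Cscr_0^\vee$. So the coordinates of $\omega$ generate the same ideal as the maximal minors containing its rows. Hence $\zeta^*\hald$ and $\wedge^{g-a_0}\hw$ define the same ideal, and have the same order.
\end{proof}

\subsection{Application to Hasse--Witt determinants}
Let $Y/X$ be proper and smooth, with $X$ smooth over $k$. Assume that the Hodge sheaves are locally free and that the Hodge--de Rham spectral sequence degenerates at $E_1$. Then $H^n_{\dR}(Y/X)$ is an $F$-Zip \cite{MW}. Assume that its piece $\gr^0$ has rank $s\geq1$. Let $\Cscr_0\cong(\gr^0)^{(p)}$ be the first step of the conjugate filtration and $\hw\colon\Cscr_0\to\gr^0$ the Hasse--Witt map. For $x\in X(k)$, let $C^j\subset\gr^j_x$ be the image of $\Cscr_{0,x}\cap\fil^j_x$.

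\begin{corollary}\label{cor-HW}
Assume that $n<p$. Then $\ord_x\det\hw\geq\sum_jj\dim C^j$. Equality holds if and only if, for some $\tau\in T_xX$, the map
\[
\bigoplus_jC^j\to\gr_x^0,\qquad(z_j)_j\mapsto\sum_j\theta(\tau)^jz_j
\]
is bijective.
\end{corollary}

\begin{proof}
The Gauss--Manin connection preserves the conjugate filtration and satisfies Griffiths transversality \cite{Ka}. So \ref{th-KS} applies with $G$ a general linear group, $r=\wedge^s\std$ and $N\leq n<p$. The class of $\mu$ is defined over $\fp$, so $\zeta^*\hald=\det\hw$. The vector $\bar c$ is the wedge product of bases of the $C^j$, and $d=\sum_jj\dim C^j$.

On $\std$, the element $\exp\xi$ acts by $\sum_{j\leq n}\xi^j/j!$. So $\xi^{[d]}\bar c\in\wedge^s\gr^0_x$ is the wedge product of the vectors $\xi^jz/j!$, where $z$ runs over the chosen basis of each $C^j$. For $\xi=-\theta(\tau)$, this is nonzero exactly when the displayed map is bijective.
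\end{proof}

The case $s=1$ is the setting of \cite{Og01}. There the condition says that the iterated Kodaira--Spencer map does not kill $\bar c$.

\subsection{Application to the moduli space of curves}

\begin{proof}[Proof of \ref{cor-curves}]
Apply \ref{cor-HW} with $n=1$ to an \'etale chart $X$ of $\mathcal M_{g,k}$, at a point $x$ with fiber $C$. Then $T_xX=H^1(C,T_C)$ is dual to $H^0(C,\Omega_C^{\otimes2})$. Under Serre duality, $\theta(\tau)$ is, up to sign, the bilinear form $(\omega,\omega')\mapsto\tau(\omega\omega')$ on $H^0(C,\Omega_C)$.

The subspace $C^1\subset H^0(C,\Omega_C)$ has dimension the $a$-number $a$ of $C$. Since $\Cscr_{0,x}$ is Lagrangian, $C^0\subset H^1(C,\Ocal_C)$ is the annihilator of $C^1$. So the condition in \ref{cor-HW} says that the form $\tau(\omega\omega')$ is nondegenerate on $C^1$ for some $\tau$.

Choose points $z_1,\dots,z_a\in C(k)$, with trivializations of $\Omega_C$ at these points, such that evaluation $C^1\to k^a$ is bijective. Let $\tau$ be the sum of the evaluations of quadratic differentials at the $z_i$. Then $\tau(\omega\omega')=\sum_i\omega(z_i)\omega'(z_i)$ is the standard form on $k^a$, which is nondegenerate. Hence $\ord_x\det\hw=a$.
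\end{proof}

\end{document}
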